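\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cyc}{\mathrm{cyclic}}
\newcommand{\SSS}{\mathrm{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Euc}{\nabla^{\mathrm{Euc}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\theoremstyle{definition}
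\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[]{Symmetric Poisson geometry,\\ global geodesic invariance\\ and ranks on round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We prove that the characteristic distribution of every symmetric Poisson structure is geodesically invariant, and that this property, together with the conservation of speed, characterizes such structures. Only local invariance was known, and global invariance was thought to fail. We deduce that singular points are never isolated and that, on a connected manifold, non-degeneracy at one point implies non-degeneracy everywhere. We construct the characteristic partition without assuming involutivity, show that the leaves of an involutive structure inherit geodesic completeness, and attach a Jacobi-Jordan algebra to every point. Finally, we study the ranks that occur for the round connection on $\SSS^n$. We determine them for involutive structures, and for all structures when the rank is at most $7$ or at least $n/2$.
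\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two brackets govern the geometry of a regular distribution on a manifold with a connection $\nabla$. By Frobenius' theorem, the Lie bracket detects integrability. By a theorem of Lewis \cite{Lew98}, the symmetric bracket $[X,Y]_s=\nabla_XY+\nabla_YX$ detects \emph{geodesic invariance}: a geodesic that is tangent to the distribution at one time is tangent to it at all times. Both criteria fail for singular distributions. Poisson geometry provides a large class of singular distributions that are nevertheless integrable. The aim of this paper is to show that symmetric Poisson geometry, introduced by Mou\v{c}ka and Rubio \cite{MR25}, does the same for geodesic invariance.

We use their definition in the form given by \cite[Prop.~3.2, Cor.~3.6]{MR25}.

\begin{definition*}
Let $\vartheta\in\Gamma(\Sym^2TM)$ and let $\nabla$ be a torsion-free connection. The pair $(\vartheta,\nabla)$ is a \textbf{symmetric Poisson structure} if, for all $1$-forms $\alpha,\beta,\eta$,
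\[
(\nabla_{\vartheta(\alpha)}\vartheta)(\beta,\eta)+\cyc(\alpha,\beta,\eta)=0.
\]
It is \textbf{involutive} if, in addition, the module $\cF_\vartheta:=\vartheta(\Omega^1(M))$ is closed under the Lie bracket, and \textbf{strong} if $\nabla_{\vartheta(\alpha)}\vartheta=0$ for all $\alpha$.
\end{definition*}

Strong structures are involutive \cite[Prop.~5.1]{MR25}. The \emph{characteristic distribution} $\im\vartheta\subseteq TM$ carries the \emph{characteristic metric} $g_\vartheta(\vartheta(\alpha),\vartheta(\beta)):=\vartheta(\alpha,\beta)$.

There are three main results in \cite{MR25}. An involutive structure partitions $M$ into leaves, and a geodesic tangent to a leaf stays in it for a short time (Theorem~5.22 there). For any structure, a geodesic tangent to $\im\vartheta$ remains tangent for a short time (Theorem~6.18). Linear structures correspond to Jacobi-Jordan algebras (Theorem~8.6). To our knowledge, these are the strongest results available in the singular case. Moreover, \cite[Ex.~6.19]{MR25} is presented as showing that the restriction to short times cannot be removed. That example is incorrect (Remark~\ref{rk:S2}), and our main result removes the restriction and adds a converse.

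\begin{customthm}{\ref{thm:main}}
A pair $(\vartheta,\nabla)$ is a symmetric Poisson structure if and only if $\im\vartheta$ is geodesically invariant and $g_\vartheta(\dot\gamma,\dot\gamma)$ is constant along every geodesic $\gamma$ tangent to $\im\vartheta$. In this case, every such geodesic is admissible on its whole interval of definition, and the rank and signature of $\vartheta$ are constant along it.
\end{customthm}

Here admissible means that $\dot\gamma=\vartheta(a)$ for a smooth curve $a$ in $T^*M$. No regularity, involutivity or completeness is assumed. The short-time result is proved in \cite{MR25} by lifting geodesics to the Patterson-Walker dynamics on $T^*M$, which is of Riccati type in the fibres and could a priori blow up. We show that the integrability condition forces the lift to satisfy a linear equation. Trading a Riccati equation for a Jacobi equation is a classical device, used for instance for nullity foliations \cite{Fer71}.

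Global invariance makes singularities much more rigid than in Poisson geometry. Write $M_k$ for the set where $\vartheta$ has rank $k$.

\begin{customthm}{\ref{thm:singular}}
Let $(\vartheta,\nabla)$ be a symmetric Poisson structure and $m\in\overline{M_k}\setminus M_k$. There is a $k$-dimensional subspace $P\leq T_mM$ such that $\exp_m(u)\in\overline{M_k}\setminus M_k$ for every $u\in P$ in the domain of $\exp_m$.
\end{customthm}

Thus singular points are never isolated, and a structure on a connected manifold that is non-degenerate somewhere is non-degenerate everywhere.

We next define leaves for every structure, as the sets of points that can be joined by broken geodesics tangent to $\im\vartheta$. This extends \cite[Thm.~5.22]{MR25} beyond the involutive case and makes it global.

\begin{customthm}{\ref{thm:partition}}
The leaves of any symmetric Poisson structure $(\vartheta,\nabla)$ form a smooth partition of $M$. On each leaf $N$, the bivector field $\vartheta$ restricts to a bivector field $\vartheta_N$ of constant rank and signature, and $(\vartheta_N,\nabla^N)$ is a symmetric Poisson structure for the connection $\nabla^N$ induced by any projection $TM|_N\to TN$. If $\vartheta_N$ is non-degenerate, as it always is in the involutive case, then $N$ contains every maximal geodesic tangent to it at some point, and $\nabla^N$ is complete whenever $\nabla$ is.
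\end{customthm}

The identity behind Theorem~\ref{thm:main} also shows that Jacobi-Jordan algebras are not confined to linear structures: $\ker\vartheta_m$ is one for every point $m$ (Theorem~\ref{thm:isotropy}). In a different direction, Example~\ref{ex:open} answers the open question in \cite[Rem.~6.17]{MR25}.

We finish with round spheres, where global invariance has topological consequences. Let $\rho$ be the Hurwitz-Radon function and $\lambda(l)$ the largest power of $2$ dividing $l$, with $\rho(0)=\lambda(0)=\infty$. For $\mu\in\{\rho,\lambda\}$, consider the following condition on $(n,r)$:
\begin{equation*}\tag{$\mathrm{C}_\mu$}
\text{some integer $k$ with $r\leq k\leq n$ satisfies }k-r<\mu(k+1)\text{ and }k<\mu(n-k).
\end{equation*}
We say that $r$ \textbf{occurs} on $\SSS^n$ if some symmetric Poisson structure for the round connection has rank $r$ at some point.

\begin{customthm}{\ref{thm:sphere}}
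Let $0<r<n$.
\begin{enumerate}[(a)]
\item If $(\mathrm C_\rho)$ holds, then $r$ occurs on $\SSS^n$. If $r$ occurs, then $(\mathrm C_\lambda)$ holds.
\item If $r\leq7$ or $2r\geq n$, then $r$ occurs if and only if $(\mathrm C_\rho)$ holds. When $2r\geq n$, this means $n-r<\rho(n+1)$, and the structure has constant rank.
\item The rank $r$ occurs for an involutive structure if and only if it occurs for a strong one, if and only if $r<\rho(n-r)$.
\end{enumerate}
\end{customthm}

In particular, when $n$ is a power of $2$, every such structure is zero or non-degenerate. The inequality in (c) is Ferus' bound for regular totally geodesic foliations with complete leaves \cite{Fer70}, obtained here at singular points as well. Geodesically invariant distributions of codimension one on spheres were classified in \cite{HL83,SSS18}. We know of no earlier form of the obstruction $(\mathrm C_\lambda)$. Our classification of ranks is complete for $n\leq24$, but we do not know whether $(\mathrm C_\rho)$ is always necessary.

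\vspace{3pt}
\textbf{Notation and conventions:} Manifolds are smooth and without boundary, $n:=\dim M$, and connections are torsion-free. Geodesics are affinely parametrized, and those whose velocity always lies in $\im\vartheta$ are called \textbf{tangent geodesics}. We write $\pr:T^*M\to M$ for the projection and $\nabla_t$ for the covariant derivative along a curve. The curvature is $R(u,v)=\nabla^2_{u,v}-\nabla^2_{v,u}$.

\section{Patterson-Walker dynamics and the Jacobi equation}

This section contains the computations on which the rest of the paper relies.

\subsection{A product on the cotangent spaces}
A pair $(\vartheta,\nabla)$ defines a commutative product on each $T^*_mM$ by
\[
(\alpha*\beta)(u):=(\nabla_u\vartheta)(\alpha,\beta),\qquad u\in T_mM.
\]
As $\vartheta(\alpha*\beta,\eta)=(\nabla_{\vartheta(\eta)}\vartheta)(\alpha,\beta)$, the pair is symmetric Poisson if and only if
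\begin{equation}\label{eq:sP}
\vartheta(\alpha*\beta,\eta)+\vartheta(\beta*\eta,\alpha)+\vartheta(\eta*\alpha,\beta)=0.
\end{equation}
By polarization, this is equivalent to $\vartheta(\alpha*\alpha,\alpha)=0$ for all $\alpha$. We will need the derivative of this condition.

\begin{lemma}\label{lem:prolong}
Let $(\vartheta,\nabla)$ be a symmetric Poisson structure. For $u\in T_mM$ and $\alpha,\beta,\eta\in T_m^*M$, the identity
\begin{equation}\label{eq:prolong}
(\nabla^2_{u,\vartheta(\eta)}\vartheta)(\alpha,\beta)+\big(\eta*(\alpha*\beta)\big)(u)=0
\end{equation}
holds whenever $\alpha=\beta=\eta$. If the structure is strong, it always holds.
\end{lemma}

\begin{proof}
Extend the covectors to $1$-forms whose covariant derivatives vanish at $m$, using the same extension for equal covectors. In both cases the function $(\nabla_{\vartheta(\eta)}\vartheta)(\alpha,\beta)$ vanishes identically. Its derivative along $u$ is
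\[
(\nabla^2_{u,\vartheta(\eta)}\vartheta)(\alpha,\beta)+(\alpha*\beta)\big((\nabla_u\vartheta)(\eta)\big),
\]
and the last term equals $(\nabla_u\vartheta)(\eta,\alpha*\beta)=(\eta*(\alpha*\beta))(u)$.
\end{proof}

\subsection{Transport along admissible curves}
Let $\gamma$ be admissible, with $\dot\gamma=\vartheta(a)$. The linear equation
\[
\nabla_tb=a*b
\]
for a covector field $b$ along $\gamma$ defines isomorphisms between the cotangent spaces at the points of $\gamma$. We call them the \textbf{$a$-transport}.

\begin{lemma}\label{lem:transport}
For a symmetric Poisson structure, the $a$-transport preserves $\vartheta$. In particular, it preserves $\ker\vartheta$, and the rank and signature of $\vartheta$ are constant along admissible curves.
\end{lemma}

\begin{proof}
For two solutions $b$ and $c$, equation \eqref{eq:sP} gives
\[
\frac{\dif}{\dif t}\vartheta(b,c)=\vartheta(b*c,a)+\vartheta(a*b,c)+\vartheta(b,a*c)=0.\qedhere
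\]
\end{proof}

\subsection{Trajectories do not blow up}
We call \textbf{trajectories} the integral curves $a:I\to T^*M$ of the smooth vector field on $T^*M$ described by
\begin{equation}\label{eq:PW}
\dot\gamma=\vartheta(a),\qquad \nabla_ta=\tfrac12\,a*a,\qquad\text{where }\gamma:=\pr\circ a.
\end{equation}
By \cite[Lem.~6.12]{MR25}, this vector field is the gradient of $\zeta\mapsto\frac12\vartheta(\zeta,\zeta)$ for the Patterson-Walker metric \cite{PW52}. Part (a) of the next result is contained in \cite[Cor.~6.11, Prop.~6.15]{MR25}.

\begin{proposition}\label{prop:jacobi}
Let $(\vartheta,\nabla)$ be a symmetric Poisson structure, $a:I\to T^*M$ a maximal trajectory, and $\gamma:=\pr\circ a$.
\begin{enumerate}[(a)]
\item The curve $\gamma$ is a geodesic and $\vartheta(a,a)$ is constant.
\item The covector field $b=a$ solves the adjoint Jacobi equation
\begin{equation}\label{eq:jacobi}
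\nabla_t^2b+b\big(R(\,\cdot\,,\dot\gamma)\dot\gamma\big)=0.
\end{equation}
\item The geodesic $\gamma$ is maximal.
\item The $a$-transport of any element of $\ker\vartheta$ also solves \eqref{eq:jacobi}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $\nabla_t\dot\gamma=(\nabla_{\vartheta(a)}\vartheta)(a)+\frac12\vartheta(a*a)$. Its value on a covector $\eta$ is $\vartheta(a*\eta,a)+\frac12\vartheta(a*a,\eta)$, which vanishes by \eqref{eq:sP}. Also, $\frac{\dif}{\dif t}\vartheta(a,a)=2\vartheta(a*a,a)=0$.

(b) Let $u$ be a parallel vector field along $\gamma$. Differentiating $(\nabla_ta)(u)=\frac12(\nabla_u\vartheta)(a,a)$ and using Lemma~\ref{lem:prolong}, we get
\begin{align*}
(\nabla_t^2a)(u)&=\tfrac12(\nabla^2_{\dot\gamma,u}\vartheta)(a,a)+\tfrac12\big(a*(a*a)\big)(u)\\
&=\tfrac12(\nabla^2_{\dot\gamma,u}\vartheta)(a,a)-\tfrac12(\nabla^2_{u,\dot\gamma}\vartheta)(a,a)\\
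&=\tfrac12\big(R(\dot\gamma,u)\vartheta\big)(a,a)=a\big(R(\dot\gamma,u)\vartheta(a)\big)=-a\big(R(u,\dot\gamma)\dot\gamma\big).
\end{align*}

(c) Let $\tilde\gamma:\tilde I\to M$ be the maximal geodesic extending $\gamma$. Equation \eqref{eq:jacobi} along $\tilde\gamma$ is linear, so $a$ extends to a solution $\tilde a$ of it on all of $\tilde I$. If an endpoint $t_1$ of $I$ belonged to $\tilde I$, then $a(t)$ would converge to $\tilde a(t_1)\in T^*M$ as $t\to t_1$. A maximal integral curve of a smooth vector field has no limit at a finite endpoint, so $I=\tilde I$.

(d) Let $\alpha\in\ker\vartheta_{\gamma(t_0)}$ and let $a_\varepsilon$ be the maximal trajectory with $a_\varepsilon(t_0)=a(t_0)+\varepsilon\alpha$. The initial velocity of $\pr\circ a_\varepsilon$ does not depend on $\varepsilon$, so all the $a_\varepsilon$ lie over $\gamma$ and solve \eqref{eq:jacobi}. Hence so does $b:=\partial_\varepsilon a_\varepsilon|_{\varepsilon=0}$. Differentiating \eqref{eq:PW} gives $\nabla_tb=a*b$, and $b(t_0)=\alpha$.
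\end{proof}

\begin{remark}
Two known facts suggest (b). A gradient field of constant length is autoparallel, and the geodesic equations of the Patterson-Walker metric are linear in the fibre variables (see, for instance, \cite{Dry04}).
\end{remark}

\section{Geometric interpretation of symmetric Poisson structures}

\subsection{Geodesic invariance}
We can now prove the main result.

\begin{theorem}\label{thm:main}
A pair $(\vartheta,\nabla)$ is a symmetric Poisson structure if and only if $\im\vartheta$ is geodesically invariant and $g_\vartheta(\dot\gamma,\dot\gamma)$ is constant along every geodesic $\gamma$ tangent to $\im\vartheta$. In this case, every such geodesic is admissible on its whole interval of definition, and the rank and signature of $\vartheta$ are constant along it.
\end{theorem}

\begin{proof}
Let $(\vartheta,\nabla)$ be symmetric Poisson and let $\gamma$ be a geodesic with $\dot\gamma(t_0)=\vartheta(\zeta)$. By Proposition~\ref{prop:jacobi}, the maximal trajectory $a$ with $a(t_0)=\zeta$ lies over the maximal extension of $\gamma$. Thus $\dot\gamma=\vartheta(a)$ wherever $\gamma$ is defined, and $g_\vartheta(\dot\gamma,\dot\gamma)=\vartheta(a,a)$ is constant. Lemma~\ref{lem:transport} gives the claim on rank and signature.

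For the converse, let $U$ be the set where the rank of $\vartheta$ is locally constant. It is open, and it is dense because the rank is lower semicontinuous and bounded. Take $\zeta\in T^*U$ and the geodesic $\gamma$ with $\dot\gamma(0)=\vartheta(\zeta)$, which is a tangent geodesic by hypothesis. Near $\gamma(0)$, the map $\vartheta:T^*M\to\im\vartheta$ is a surjection of vector bundles. Hence, for small $t$, there is a smooth $a$ with $\vartheta(a)=\dot\gamma$ and $a(0)=\zeta$. Evaluating $a$ on $\nabla_t\dot\gamma=0$ and differentiating the constant $\vartheta(a,a)$ give, respectively,
\[
\vartheta(a*a,a)+\vartheta(\nabla_ta,a)=0,\qquad \vartheta(a*a,a)+2\vartheta(\nabla_ta,a)=0.
\]
Therefore $\vartheta(\zeta*\zeta,\zeta)=0$ on $T^*U$, and on $T^*M$ by continuity.
\end{proof}

\begin{remark}\label{rk:S2}
The counterexample proposed in \cite[Ex.~6.19]{MR25} is $X\otimes X$ on the round $\SSS^2$, where $X$ is meant to extend the latitudinal coordinate field $\partial_\theta$ by zero at the poles. Since $\partial_\theta$ has length one, this extension is not continuous. Corollary~\ref{cor:power} shows that rank one does not occur at all on the round $\SSS^2$.
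\end{remark}

\subsection{The singular set}
A point is \textbf{singular} if the rank of $\vartheta$ is not constant on any neighbourhood of it. In particular, all points of $\overline{M_k}\setminus M_k$ are singular.

\begin{theorem}\label{thm:singular}
Let $(\vartheta,\nabla)$ be a symmetric Poisson structure and $m\in\overline{M_k}\setminus M_k$. There is a $k$-dimensional subspace $P\leq T_mM$ such that $\exp_m(u)\in\overline{M_k}\setminus M_k$ for every $u\in P$ in the domain of $\exp_m$.
\end{theorem}

\begin{proof}
Choose $m_j\in M_k$ converging to $m$. After passing to a subsequence, the spaces $\im\vartheta_{m_j}$ converge in the Grassmann bundle to some $P\leq T_mM$. Let $u\in P$ be in the domain of $\exp_m$, and choose $u_j\in\im\vartheta_{m_j}$ converging to $u$. Let $\gamma$ and $\gamma_j$ be the geodesics with initial velocities $u$ and $u_j$. For large $j$, the geodesic $\gamma_j$ is defined on $[0,1]$, and $\dot\gamma_j(1)\to\dot\gamma(1)$. By Theorem~\ref{thm:main}, $\gamma_j(1)\in M_k$ and $\dot\gamma_j(1)\in\im\vartheta$. Hence $\gamma(1)\in\overline{M_k}$.

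Suppose that $\gamma(1)\in M_k$. Over $M_k$, the condition $v\in\im\vartheta$ is closed: it is the vanishing of the minors of order $k+1$ of the matrix $(\vartheta\,|\,v)$. So $\dot\gamma(1)\in\im\vartheta$. By Theorem~\ref{thm:main}, the rank is constant along $\gamma$, which contradicts $m\notin M_k$.
\end{proof}

\begin{corollary}\label{cor:singular}
Let $(\vartheta,\nabla)$ be a symmetric Poisson structure.
\begin{enumerate}[(a)]
\item Let $m$ be singular and let $k$ be the largest rank attained in every neighbourhood of $m$. Then $k\geq1$, and $m$ lies on an embedded $k$-dimensional disc of singular points.
\item If $M$ is connected and $\vartheta$ is non-degenerate at one point, then it is non-degenerate everywhere.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), lower semicontinuity gives $k>\rk\vartheta_m$, so Theorem~\ref{thm:singular} applies. For (b), a point of $\overline{M_n}\setminus M_n$ would have a neighbourhood disjoint from $M_n$, by the same theorem. This is absurd, so the open set $M_n$ is also closed.
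\end{proof}

Both statements fail for Poisson structures, as $\mathfrak{so}(3)^*$ and $x\,\partial_x\wedge\partial_y$ show. The dimension in (a) is optimal.

\begin{example}
For $0<k<n$, consider $\vartheta=|y|^2\sum_{i=1}^k\partial_{x^i}\otimes\partial_{x^i}$ on $\R^k_x\times\R^{n-k}_y$. With the Euclidean connection $\Euc$, it is a strong symmetric Poisson structure of generic rank $k$. Its singular set is $\R^k\times\{0\}$.
\end{example}

\subsection{Distributions preserved by the symmetric bracket}
It is asked in \cite[Rem.~6.17]{MR25} whether a distribution whose sections are closed under $[\,\,,\,]_s$ can fail to be geodesically invariant even for short times. It can.

\begin{example}\label{ex:open}
Let $I_j:=[\frac1{2j+1},\frac1{2j}]$ and $C:=\{0\}\cup\bigcup_{j\geq1}I_j$. Choose cut-off functions $\chi_j$ with disjoint supports in $(0,1)$, equal to $1$ on $I_j$, and such that each derivative is bounded by a polynomial in $j$. Then $f:=\sum_je^{-j}\chi_j$ is smooth, $f(0)=0$, $f>0$ on each $I_j$, and $f'=0$ on $C$. On $(\R^2,\Euc)$, put $X:=\partial_x+f(x)\partial_y$. Let $\Delta$ be spanned by $X$ over $C\times\R$, and be the whole tangent space elsewhere. This distribution is smooth, as $C$ is the zero set of a smooth function.

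The sections of $\Delta$ are the fields $Z=h_1X+h_2\partial_y$ with $h_2=0$ on $C\times\R$. This set is the closure of its interior, so $\dif h_2$ also vanishes on it. Hence, for every vector field $Y$,
\[
\Euc_YZ=(Yh_1)X+(h_1\,Yf+Yh_2)\,\partial_y
\]
is a section of $\Delta$, and $\Gamma(\Delta)$ is closed under $[\,\,,\,]_s$. However, the geodesic $t\mapsto(t,0)$ is tangent to $\Delta$ at $t=0$ and at no $t\in I_j$.
\end{example}

\section{The characteristic partition and the isotropy algebras}

Throughout this section, $(\vartheta,\nabla)$ is an arbitrary symmetric Poisson structure.

\subsection{The leaves}

\begin{definition}
The \textbf{leaf} through $m$ is the set of points that can be joined to $m$ by finitely many segments of tangent geodesics.
\end{definition}

We use the orbit theorem of Sussmann and \v{S}tefan \cite{Sus73,Ste74}. Consider a family of local vector fields whose domains cover $M$. Its orbits, that is, the classes of points joined by concatenations of integral curves, form a smooth partition of $M$ into connected weakly embedded submanifolds, and the vector fields are tangent to them. Weakly embedded means immersed, and such that a smooth map to $M$ with values in the submanifold is smooth as a map to the submanifold.

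\begin{lemma}\label{lem:leaves}
The leaves form a smooth partition of $M$ into connected weakly embedded submanifolds, and $\im\vartheta$ is tangent to them. They coincide with the orbits of $\cF_\vartheta$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the family of local vector fields $X=\vartheta(\alpha)$ with $\nabla_XX=0$. We claim that every non-zero $\vartheta(\zeta)\in T_mM$ is a value of a member of $\mathcal A$. Take a hypersurface $H$ through $m$ transverse to $\vartheta(\zeta)$, and a section $\sigma$ of $T^*M|_H$ with $\sigma(m)=\zeta$. Let $a_s$ be the trajectory starting at $\sigma(s)$. The map $(t,s)\mapsto\pr(a_s(t))$ is a local diffeomorphism at $(0,m)$, so the covectors $a_s(t)$ define a $1$-form $\alpha$ near $m$. By Proposition~\ref{prop:jacobi}(a), $\vartheta(\alpha)\in\mathcal A$, as claimed.

Integral curves of members of $\mathcal A$ are tangent geodesics. By the claim, every tangent geodesic is locally such an integral curve. So the leaves are the orbits of $\mathcal A$, and the orbit theorem gives the first statement.

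Members of $\mathcal A$ agree locally with members of $\cF_\vartheta$. Conversely, a member of $\cF_\vartheta$ is tangent to every leaf, so, by uniqueness of integral curves, its flow preserves the leaves. This gives the second statement.
\end{proof}

In the involutive case, the orbits of $\cF_\vartheta$ are the leaves of the characteristic partition of \cite[Cor.~5.11]{MR25}, and they satisfy $TN=\im\vartheta|_N$.

\begin{theorem}\label{thm:partition}
The leaves of any symmetric Poisson structure $(\vartheta,\nabla)$ form a smooth partition of $M$. On each leaf $N$, the bivector field $\vartheta$ restricts to a bivector field $\vartheta_N$ of constant rank and signature, and $(\vartheta_N,\nabla^N)$ is a symmetric Poisson structure for the connection $\nabla^N$ induced by any projection $TM|_N\to TN$. If $\vartheta_N$ is non-degenerate, as it always is in the involutive case, then $N$ contains every maximal geodesic tangent to it at some point, and $\nabla^N$ is complete whenever $\nabla$ is.
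\end{theorem}

\begin{proof}
The partition is given by Lemma~\ref{lem:leaves}. For $m\in N$, we have $\vartheta_m\in\Sym^2(\im\vartheta_m)\leq\Sym^2T_mN$. This defines $\vartheta_N$, which has the same image and characteristic metric as $\vartheta|_N$. Its rank and signature are constant by Theorem~\ref{thm:main}.

For a projection $\Pi:TM|_N\to TN$, the connection $\nabla^N:=\Pi\circ\nabla$ is torsion-free. Let $\gamma:I\to M$ be a maximal $\nabla$-geodesic with initial velocity in $\im\vartheta_N$. By Theorem~\ref{thm:main}, it is a tangent geodesic, so it is a smooth curve in $N$, and hence a $\nabla^N$-geodesic. It is also maximal for $\nabla^N$, since otherwise $\dot\gamma$ would have a limit in $TM$ at a finite endpoint of $I$.

Thus the maximal $\nabla^N$-geodesics with initial velocity in $\im\vartheta_N$ are exactly the maximal tangent geodesics that meet $N$. The converse part of Theorem~\ref{thm:main} shows that $(\vartheta_N,\nabla^N)$ is symmetric Poisson. If $\vartheta_N$ is non-degenerate, these are all the maximal geodesics of $\nabla^N$, and the last assertion follows.
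\end{proof}

For a strong structure, $\nabla^N$ is the Levi-Civita connection of $\vartheta_N^{-1}$ by \cite[Thm.~5.22]{MR25}. So, if $\nabla$ is complete, the leaves are complete (pseudo-)Riemannian manifolds. We also obtain an explicit local description of the leaves.

\begin{corollary}
Let $(\vartheta,\nabla)$ be involutive and let $U=\exp_m(W)$ be a normal neighbourhood of $m$. The leaf of $(\vartheta,\nabla)|_U$ through $m$ is $\exp_m(W\cap\im\vartheta_m)$. In particular, it is closed and embedded in $U$.
\end{corollary}

\begin{proof}
This closed submanifold of $U$ is contained in the leaf and has the same dimension. It is therefore open and closed in the leaf, which is connected.
\end{proof}

A leaf on which $\vartheta_N$ is degenerate need not be totally geodesic.

\begin{example}
On $\R^4$, with coordinates $(x,y,z,w)$, let
\[
X:=\partial_x-y\,\partial_z,\qquad Y:=\partial_y+x\,\partial_z,\qquad\theta:=\dif z+y\,\dif x-x\,\dif y.
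\]
Put $\vartheta:=X\otimes X+Y\otimes Y$ and $\nabla:=\Euc+\theta\otimes\theta\otimes\partial_w$. Constant combinations of $X$ and $Y$ are autoparallel, so $(\vartheta,\nabla)$ is symmetric Poisson by Theorem~\ref{thm:main}. As $[X,Y]=2\partial_z$, the leaves are the level sets of $w$. They are not totally geodesic, since $\nabla_{\partial_z}\partial_z=\partial_w$.
\end{example}

\subsection{The isotropy algebras}
A \textbf{Jacobi-Jordan algebra} is a commutative algebra satisfying the Jacobi identity \cite{BF14}. A real one is associative if and only if all triple products vanish. The construction below is modelled on the isotropy Lie algebra of a Poisson structure. For Koszul-Vinberg structures, which require a flat connection, the analogous algebra is associative, see \cite[Prop.~7.1]{BB16} and \cite[Prop.~2.7]{ABB20}.

\begin{theorem}\label{thm:isotropy}
For every $m\in M$, the product $*$ makes $\cJ_m:=\ker\vartheta_m$ a Jacobi-Jordan algebra, which does not depend on $\nabla$. If $m$ and $m'$ lie on the same leaf, there are linear isomorphisms $T,S:\cJ_m\to\cJ_{m'}$ with $T\alpha*T\beta=S(\alpha*\beta)$. If the structure is strong, these algebras are associative and isomorphic.
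\end{theorem}

\begin{proof}
For $\alpha,\beta\in\cJ_m$, the last two terms of \eqref{eq:sP} vanish, so $\alpha*\beta\in\cJ_m$. For any extensions of $\alpha$ and $\beta$ to $1$-forms, the Leibniz rule gives
\begin{equation}\label{eq:intrinsic}
\alpha*\beta=\dif\big(\vartheta(\alpha,\beta)\big)_m,
\end{equation}
which does not involve $\nabla$. By Lemma~\ref{lem:prolong}, $\alpha*(\alpha*\alpha)=0$ on $\cJ_m$, and polarization yields the Jacobi identity. In the strong case, the same lemma shows that all triple products vanish.

To compare $\cJ_m$ and $\cJ_{m'}$, we may assume, by Lemma~\ref{lem:leaves}, that $m'=\phi(m)$, where $\phi$ is the flow of some $\vartheta(\eta)\in\cF_\vartheta$ at a fixed time. The $\eta$-transport along the flow lines is a smooth isomorphism $T$ of cotangent bundles over $\phi$, defined near $m$. By Lemma~\ref{lem:transport}, $T(\cJ_m)=\cJ_{m'}$ and $\vartheta(T\alpha,T\beta)\circ\phi=\vartheta(\alpha,\beta)$ for all $1$-forms. Differentiating at $m$ and using \eqref{eq:intrinsic}, we find
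\[
\phi^*(T\alpha*T\beta)=\alpha*\beta\qquad\text{for }\alpha,\beta\in\cJ_m.
\]
So $(\phi^*)^{-1}$ maps the span $\cJ_m^2$ of all products isomorphically onto $\cJ_{m'}^2$. Let $S:\cJ_m\to\cJ_{m'}$ be any isomorphism extending this map.

In the strong case, $\cJ_m^2$ lies in the annihilator $Z$ of $\cJ_m$, and $T$ maps $Z$ onto the annihilator $Z'$ of $\cJ_{m'}$. Choose a complement $A$ of $Z$ and an isomorphism $Z\to Z'$ extending $S|_{\cJ_m^2}$. Its direct sum with $T|_A$ is an isomorphism of algebras.
\end{proof}

For a linear structure on $V^*$, equation \eqref{eq:intrinsic} identifies $\cJ_0$ with the algebra of \cite[Thm.~8.6]{MR25}. In contrast with Poisson geometry, the isomorphism type can change along a leaf.

\begin{example}
Let $(J,\cdot)$ be a real non-associative Jacobi-Jordan algebra; one exists in dimension $5$ \cite{BF14}. On $V:=J\oplus J$, put
\[
E(u,u'):=(u',-u),\quad\pi_s(u,u'):=\cos s\,u+\sin s\,u',\quad x\cdot_sy:=(\pi_sx\cdot\pi_sy,0).
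\]
Then $(x\cdot_sy)\cdot_sz=\cos s\,((\pi_sx\cdot\pi_sy)\cdot\pi_sz,0)$. So $\cdot_s$ is Jacobi-Jordan, and it is associative exactly when $\cos s=0$. Let $\vartheta_s$ be the linear bivector field on $V^*$ whose value on $(x,y)$ is the linear function $x\cdot_sy$. It satisfies $\partial_s\vartheta_s(x,x)=2\vartheta_s(Ex,x)$.

On $\R\times V^*$, take $\vartheta:=\partial_s\otimes\partial_s+\vartheta_s$. For constant $w,w'\in V^*$, set $\nabla_{\partial_s}\partial_s=\nabla_ww'=0$ and $\nabla_{\partial_s}w=\nabla_w\partial_s=-\frac12w\circ E$. For $\alpha=p\,\dif s+x$, we get
\[
(\nabla_{\partial_s}\vartheta)(\alpha,\alpha)=\vartheta_s(Ex,x),\qquad(\nabla_w\vartheta)(\alpha,\alpha)=w(x\cdot_sx)-p\,w(Ex).
\]
As $\vartheta(\alpha)=p\,\partial_s+\vartheta_s(x)$ and $x\cdot_s(x\cdot_sx)=0$, it follows that $(\nabla_{\vartheta(\alpha)}\vartheta)(\alpha,\alpha)=0$. Thus $(\vartheta,\nabla)$ is symmetric Poisson. The line $\R\times\{0\}$ is a leaf, and $\cJ_{(s,0)}=(V,\cdot_s)$.
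\end{example}

\section{Symmetric Poisson structures on round spheres}

In this section, $\nabla$ is the round connection of the unit sphere $\SSS^n\subseteq\R^{n+1}$, and we identify both $T_x\SSS^n$ and $T^*_x\SSS^n$ with $x^\perp$. If $\lambda(l)=2^{4i+j}$ with $0\leq j\leq3$, then $\rho(l)=8i+2^j$, so
\[
\min(\lambda(l),8)\leq\rho(l)\leq\lambda(l).
\]
We will use three classical results.
\begin{itemize}
\item (Hurwitz-Radon, see \cite{Hus94}.) If $c<\rho(l)$, there are $c$ anti-commuting orthogonal complex structures on $\R^l$.
\item (Adams \cite{Ada62}.) The sphere $\SSS^{l-1}$ has at most $\rho(l)-1$ pointwise independent vector fields. Hence a bilinear map $\R^p\times\R^l\to\R^l$ without zero divisors requires $p\leq\rho(l)$.
\item (Steenrod \cite[\S27]{Ste51}.) If $T\SSS^n$ has a subbundle of rank $q\leq n/2$, then $\SSS^n$ has $q$ pointwise independent vector fields.
\end{itemize}

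\subsection{A family of examples}
We combine two known constructions: the orthogonal complement of Killing fields, as in \cite{HL83}, and the Hurwitz-Radon fibrations of \cite{OT13}.

\begin{proposition}\label{prop:construction}
If $0<r<n$ satisfy $(\mathrm C_\rho)$, then $r$ occurs on $\SSS^n$. If $r<\rho(n-r)$, it occurs for a strong structure.
\end{proposition}

\begin{proof}
Let $k$ be as in $(\mathrm C_\rho)$. Choose anti-commuting orthogonal complex structures $I_1,\dots,I_{k-r}$ on $\R^{k+1}$ and $J_1,\dots,J_k$ on $\R^{n-k}$. Let $\Delta$ be the rank-$r$ distribution on $\SSS^k$ orthogonal to the vectors $I_iy$ at each point $y$. It is geodesically invariant, because $\langle I_i\gamma,\dot\gamma\rangle$ is constant along great circles. Let $\vartheta^0$ be the inverse of the round metric on $\Delta$.

For $y\in\R^{k+1}$ and $p\in\R^{n-k}$, put $y\cdot p:=y_0p+\sum_iy_iJ_ip$, so that $|y\cdot p|=|y||p|$. The map
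\[
\Psi:\SSS^k\times\R^{n-k}\to\SSS^n,\qquad\Psi(y,p):=\frac{(y,\,y\cdot p)}{\sqrt{1+|p|^2}},
\]
is a diffeomorphism onto the open set where the first component is non-zero. It maps each $\SSS^k\times\{p\}$ isometrically onto a great sphere. Choose a compactly supported function $\chi$ on $\R^{n-k}$ with $\chi(0)=1$, and extend $\vartheta:=\Psi_*(\chi(p)\vartheta^0)$ by zero to $\SSS^n$.

On each of these great spheres, $\vartheta$ is a constant multiple of $\vartheta^0$. Hence $\im\vartheta$ is geodesically invariant and tangent geodesics have constant speed for $g_\vartheta$. By Theorem~\ref{thm:main}, $(\vartheta,\nabla)$ is symmetric Poisson, and it has rank $r$ where $\chi\neq0$. If $r<\rho(n-r)$, we can take $k=r$. Then $\vartheta$ is parallel along these great spheres, so the structure is strong.
\end{proof}

\subsection{The kernel along great circles}
Fix a symmetric Poisson structure $(\vartheta,\nabla)$ on $\SSS^n$ and $0<r<n$. For $x\in M_r$, consider the orthogonal decomposition
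\[
\R^{n+1}=D_x\oplus K_x,\qquad D_x:=\R x\oplus\im\vartheta_x,\quad K_x:=\ker\vartheta_x.
\]
Let $\vartheta^+_x:D_x\to\im\vartheta_x$ be the linear map that vanishes on $x$ and inverts $\vartheta_x$ on its image. Writing $*_x$ for the product at $x$, we define, for $y\in D_x$ and $\alpha\in K_x$,
\[
\Phi_{x,y}(\alpha):=\langle x,y\rangle\,\alpha+\vartheta_x^+(y)*_x\alpha.
\]
This is bilinear in $(y,\alpha)$, and all these objects depend continuously on $x\in M_r$.

\begin{lemma}\label{lem:Phi}
The antipodal map preserves $\vartheta$. If $x\in M_r$ and $y\in D_x$ is a unit vector, then $y\in M_r$, the map $\Phi_{x,y}$ is an isomorphism $K_x\to K_y$, and $\Phi_{-x,y}=\Phi_{x,-y}=-\Phi_{x,y}$.
\end{lemma}

\begin{proof}
Let $v=\vartheta_x(\zeta)$ be a unit vector, and let $a$ be the trajectory with $a(0)=\zeta$. It lies over $\gamma(t)=\cos t\,x+\sin t\,v$. For a solution $b$ of \eqref{eq:jacobi}, the component orthogonal to $\dot\gamma$ is
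\begin{equation}\label{eq:trig}
b^\perp(t)=\cos t\,b^\perp(0)+\sin t\,(\nabla_tb)^\perp(0).
\end{equation}
This applies to $b=a$, and $\langle a,\dot\gamma\rangle=\vartheta(a,a)$ is constant. Hence $a(\pi)=-\zeta$, and $\vartheta_{-x}(-\zeta)=\dot\gamma(\pi)=-v$. If $\vartheta_x\neq0$, such covectors $\zeta$ span $x^\perp$, so $\vartheta_{-x}=\vartheta_x$. Exchanging $x$ and $-x$ shows that this equality also holds when $\vartheta_x=0$. Thus the antipodal map preserves $\vartheta$. As it also preserves $\nabla$ and has differential $-\mathrm{id}$, we get $\alpha*_{-x}\beta=-\alpha*_x\beta$. This gives the signs.

Now write $y=\gamma(t)$ with $\gamma$ as above, and take $\zeta=\vartheta_x^+(v)$. By Lemma~\ref{lem:transport}, $y\in M_r$ and the $a$-transport is an isomorphism $K_x\to K_y$. The transport $b$ of $\alpha\in K_x$ lies in $\ker\vartheta$, so it is orthogonal to $\dot\gamma$. By Proposition~\ref{prop:jacobi}(d) and \eqref{eq:trig},
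\[
b(t)=\cos t\,\alpha+\sin t\,\zeta*_x\alpha=\Phi_{x,y}(\alpha).\qedhere
\]
\end{proof}

\subsection{Chains of great circles}
The next argument uses Stiefel-Whitney classes, in the spirit of the Hopf-Stiefel condition for bilinear maps. We apply them to spaces of broken tangent geodesics, which are compact thanks to Theorem~\ref{thm:main}. Cohomology is taken with $\mathbb F_2$ coefficients.

\begin{proposition}\label{prop:SW}
If $0<r<n$ and $r$ occurs on $\SSS^n$, then $(\mathrm C_\lambda)$ holds.
\end{proposition}

\begin{proof}
Put $q:=n-r$. By Lemma~\ref{lem:Phi}, $D$ and $K$ descend to continuous vector bundles over the image $B\subseteq\R\mathrm P^n$ of $M_r$. They have ranks $r+1$ and $q$, their sum is trivial, and $D$ contains the tautological line bundle $L$.

We define compact spaces $C_i$ and maps $p_i:C_i\to B$ inductively. Let $C_0$ be a point of $B$. Let $C_{i+1}$ be the projective bundle $\mathbb P(p_i^*D)$, and let $p_{i+1}$ send a line in $D$ to the corresponding point of $\R\mathrm P^n$. This point lies in $B$ by Lemma~\ref{lem:Phi}. Write $L_i:=p_i^*L$ and $h_i:=w_1(L_i)$, so that $L_{i+1}$ is the tautological line bundle of $\mathbb P(p_i^*D)$.

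As $\Phi_{x,y}$ is odd in $x$ and in $y$, the formula $\alpha\otimes x\otimes y\mapsto\Phi_{x,y}(\alpha)$, for unit $x$ and $y$, defines an isomorphism
\[
p_i^*K\otimes L_i\otimes L_{i+1}\cong p_{i+1}^*K
\]
over $C_{i+1}$. Since $L_i\otimes L_i$ is trivial, induction gives $p_i^*K\cong L_i^{\oplus q}$. Therefore
\begin{equation}\label{eq:w}
w(p_i^*D)^{-1}=(1+h_i)^q,\qquad w\big(p_i^*(D/L)\big)=(1+h_i)^{-q-1}.
\end{equation}
By the projective bundle theorem \cite{Hus94}, $H^*(C_{i+1})$ is free over $H^*(C_i)$ with basis $1,h_{i+1},\dots,h_{i+1}^r$, and $\sum_jw_j(p_i^*D)\,h_{i+1}^{r+1-j}=0$. By this relation, the coefficient of $h_{i+1}^r$ in $h_{i+1}^{r+j}$ is the degree-$j$ part of $w(p_i^*D)^{-1}$, which is $\binom qjh_i^j$.

Let $k_i$ be the largest exponent with $h_i^{k_i}\neq0$. Then $k_i\leq n$, because $h_i$ is pulled back from $\R\mathrm P^n$, and $k_{i+1}\geq r$. A bounded sequence of integers cannot increase forever, so $k_{i+1}\leq k_i=:k$ for some $i$. In particular, $r\leq k\leq n$. For $k-r<j\leq k$, we have $h_{i+1}^{r+j}=0$ and $h_i^j\neq0$. Hence
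\begin{equation}\label{eq:binom1}
\binom qj\text{ is even for }k-r<j\leq k.
\end{equation}
As $D/L$ has rank $r$, the second identity in \eqref{eq:w} shows that
\begin{equation}\label{eq:binom2}
\binom{q+j}j\text{ is even for }r<j\leq k.
\end{equation}
These two conditions imply $(\mathrm C_\lambda)$ by Lemma~\ref{lem:arith}.
\end{proof}

\subsection{The possible ranks}
We now put these results together.

\begin{theorem}\label{thm:sphere}
Let $0<r<n$.
\begin{enumerate}[(a)]
\item If $(\mathrm C_\rho)$ holds, then $r$ occurs on $\SSS^n$. If $r$ occurs, then $(\mathrm C_\lambda)$ holds.
\item If $r\leq7$ or $2r\geq n$, then $r$ occurs if and only if $(\mathrm C_\rho)$ holds. When $2r\geq n$, this means $n-r<\rho(n+1)$, and the structure has constant rank.
\item The rank $r$ occurs for an involutive structure if and only if it occurs for a strong one, if and only if $r<\rho(n-r)$.
\end{enumerate}
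\end{theorem}

\begin{proof}
Part (a) is given by Propositions~\ref{prop:construction} and~\ref{prop:SW}. For $r\leq7$, part (b) follows from (a) and Lemma~\ref{lem:small}.

Suppose that $2r\geq n$ and that $\vartheta$ has rank $r$ somewhere. Let $r'\geq r$ be its maximal rank. The set $M_{r'}$ is open and, by Theorem~\ref{thm:main}, contains a great $r'$-sphere. If $M_{r'}\neq\SSS^n$, Theorem~\ref{thm:singular} gives a great $r'$-sphere in its complement. But any two great $r'$-spheres meet, as $2r'\geq n$. So $\vartheta$ has constant rank $r$, and $\ker\vartheta$ is a subbundle of $T\SSS^n$ of rank $n-r\leq n/2$. The theorems of Steenrod and Adams give $n-r<\rho(n+1)$, which is $(\mathrm C_\rho)$ with $k=n$. Together with (a), this proves (b).

For (c), let the structure be involutive and $x\in M_r$. The leaf through $x$ has dimension $r$ and contains the unit sphere of $D_x$. Hence $D_y=D_x$ and $K_y=K_x$ for all $y$ in this sphere. By Lemma~\ref{lem:Phi}, $(y,\alpha)\mapsto\Phi_{x,y}(\alpha)$ is a bilinear map $D_x\times K_x\to K_x$ without zero divisors. So $r+1\leq\rho(n-r)$. The remaining implications follow from Proposition~\ref{prop:construction} and the involutivity of strong structures.
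\end{proof}

\begin{corollary}\label{cor:power}
If $n$ is a power of $2$, every symmetric Poisson structure for the round connection on $\SSS^n$ is zero or non-degenerate.
\end{corollary}

\begin{proof}
Let $0<r<n$. For $0<k<n$, we have $\lambda(n-k)=\lambda(k)\leq k$. For $k=n$, we have $\lambda(k+1)=1\leq k-r$. So $(\mathrm C_\lambda)$ fails and $r$ does not occur. The result follows from Corollary~\ref{cor:singular}(b).
\end{proof}

\begin{remark}
Theorem~\ref{thm:sphere} decides every case with $n\leq24$. Indeed, if $8\leq r<n/2$ and $n\leq24$, then $(\mathrm C_\lambda)$ forces $k=r=8$ and $n=24$, where $(\mathrm C_\rho)$ holds because $\rho(16)=9$. The first cases that we cannot decide are the ranks $8$ and $9$ on $\SSS^{25}$. By (c), any examples there would be non-involutive.
\end{remark}

\appendix

\section{Two arithmetic lemmas}

\begin{lemma}\label{lem:arith}
Let $0<r\leq k\leq n$ and $q=n-r$ satisfy \eqref{eq:binom1} and \eqref{eq:binom2}. Then $(n,r)$ satisfies $(\mathrm C_\lambda)$.
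\end{lemma}

\begin{proof}
Let $F,G\in\mathbb F_2[t]$ be the truncations of $(1+t)^q$ and $(1+t)^{-q-1}$ modulo $t^{k+1}$. By hypothesis, $\deg F\leq k-r$ and $\deg G\leq r$. The polynomial $(1+t)FG$ has degree at most $k+1$, is congruent to $1$ modulo $t^{k+1}$, and vanishes at $t=1$. Therefore
\[
(1+t)FG=1+t^{k+1},\qquad\deg F=k-r,\qquad\deg G=r.
\]
Choose $e$ with $2^{e-1}\leq k<2^e$. Let $q_0$ be the remainder of $q$ modulo $2^e$, and put $q_1:=2^e-1-q_0$. Modulo $t^{k+1}$, we have $(1+t)^{2^e}\equiv1$, so $F\equiv(1+t)^{q_0}$ and $G\equiv(1+t)^{q_1}$. One of $q_0$, $q_1$ is smaller than $2^{e-1}$, and hence than $k$.

If $q_0<k$, then $F=(1+t)^{q_0}$ and $q_0=k-r$. So $2^e$ divides $q-q_0=n-k$, which gives $k<\lambda(n-k)$. Moreover, $(1+t)^{k-r+1}$ divides $1+t^{k+1}$, whose root $t=1$ has multiplicity $\lambda(k+1)$. So $k-r<\lambda(k+1)$.

If $q_1<k$, then $G=(1+t)^{q_1}$ and $q_1=r$. So $2^e$ divides $q+r+1=n+1$, and $(\mathrm C_\lambda)$ holds with the integer $2^e-1$ in place of $k$.
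\end{proof}

\begin{lemma}\label{lem:small}
If $r\leq7$, then $(\mathrm C_\lambda)$ implies $(\mathrm C_\rho)$.
\end{lemma}

\begin{proof}
Let $k$ be as in $(\mathrm C_\lambda)$. If $k\leq7$, the same $k$ works for $(\mathrm C_\rho)$, since $\rho\geq\min(\lambda,8)$. Suppose that $k\geq8$. Then $k+1-\lambda(k+1)\leq r\leq7$, which forces $k+1$ to be a power of $2$. Also, $\lambda(n-k)>8$. Hence $8$ divides $n-7$, and $(\mathrm C_\rho)$ holds with $7$ in place of $k$.
\end{proof}

\end{document}
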